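# Exact collective excitation of a trapped Fermi gas in one trap period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit smooth, real, local potential that leaves a trapped ideal Fermi gas with every atom exactly one oscillator level higher. The pulse lasts one trap period and acts on all levels at once, so it serves for any number of atoms and any temperature. The gas starts in a harmonic trap with a smooth step of height $2\hbar\omega$, which leaves the level spacings unchanged. A start from the bare trap costs an error that is uniform in the level and decays faster than any power of the time taken to raise the step. For $N$ atoms, a pulse with the width of the cloud and the height of the Fermi energy, up to constant factors, gives an exponentially small many-body error.

---

A dark soliton in a trapped condensate can be pictured as a state in which every atom has gained one quantum of motion. Damski, Sacha and Zakrzewski [1] defined its fermionic counterpart by moving each occupied oscillator level $n$ to $n+1$. Adapting a proposal for bosons [2], they produced this state by sweeping a focused laser beam through the cloud, and found numerically a transfer probability above 99.95% for $n\le180$. The sweep passes one avoided crossing per occupied level. At the speed they used, crossing the radius of that cloud takes about 150 trap periods. Their finite temperature results assume that the probability is one for every level.

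Swept and deformed traps have since been studied for single particles [3]. Duca, Joly and Turaev [4] proved that slowly moving walls permute any finite number of levels of a box to any accuracy, in a time that depends on both. Exact control of finitely many states on an interval is known as an existence theorem for sufficiently long times [5]. Among fast methods, inverse engineering [6] treats one orbital at a time, and its potential for $0\to1$ is singular. A recent Floquet scheme [7] synthesizes a unitary on finitely many levels in one period, to leading order in a Magnus expansion. Operations on the whole ladder, known as quantum Hilbert hotels, have been proposed with an auxiliary atom or with ideal walls, and contain an adiabatic stage [8].

Here we make the transfer probability exactly one, for all $n$ simultaneously, in a finite time and with a smooth local potential. To our knowledge this has not been achieved before. As in [1], the atoms are spin polarized and treated as noninteracting.

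We use three known tools. The first is the family of isospectral oscillators of Abraham and Moses and of Mielnik [9], in which a narrow well can carry one level away to infinity [10]. The second is the time-dependent binary Darboux transformation [11]; related constructions give solvable driven oscillators [12] and counterdiabatic terms [13]. The third is Tychonoff's power series for a solution that starts from zero, familiar from boundary control [14]. What is new is to use such a solution as the Darboux seed, so that the transformation switches itself on and off, together with the estimates showing that no atom is lost.

We first specify the initial and final states, write down the pulse and state the result. We then explain the mechanism and prove the estimates. The bare harmonic trap and the three-dimensional gas at finite temperature are treated last.

We use oscillator units. Let $V_0=(x^2-1)/2$ and $h=-\frac12\partial_x^2+V_0$, so that the Hermite functions obey $h\psi_n=n\psi_n$. Define

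$$Q(x)=\int_x^\infty\psi_0^2\,dy=\tfrac12\operatorname{erfc}x,\qquad r=\frac{\psi_0^2}{Q},\qquad V_A=V_0+r'. \tag{1}$$

The weight $\psi_0^2$ restricted to $(x,\infty)$ has mean $r/2>x$ and variance $\frac12-\frac14r'$, and $r'=r(r-2x)$. Hence $0<r'<2$. This function is a smooth step, tending to 0 on the left and to 2 on the right. As we check below, the Abraham–Moses trap $V_A$ has the complete orthonormal eigenfunctions

$$\chi_n=\psi_{n+1}-\frac{r\,\psi_n}{\sqrt{2n+2}},\qquad n=0,1,2,\dots, \tag{2}$$

with energies $n+1$. A gas cooled in $V_A$ therefore has the same occupation numbers as a gas cooled in $V_0$. The map $\chi_n\to\psi_{n+1}$ produces exactly the collectively excited state of [1], in the harmonic trap, at any temperature.

The pulse has one free parameter $\beta\ge1$. Let $s(t)=Q(\beta\cot t)$ for $0<t<\pi$, with $s=0$ before and $s=1$ after. Put $g(t)=\frac12[s(t)+s(t-\pi)]$ and

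$$E(x,t)=\sum_{k\ge0}\frac{(2x^2)^k}{(2k)!}\prod_{j=0}^{k-1}(2j-i\partial_t)\,g(t). \tag{3}$$

Let $h_D$ be $h$ on the half-line $x<0$ with a Dirichlet condition at the origin. The seed is

$$\varphi(x,t)=\begin{cases}g(t)\psi_0-\frac12\int_0^\pi\dot s(t-\theta)\,e^{-i\theta h_D}\psi_0\,d\theta,&x\le0,\\[1mm] 2\psi_0(x)E(x,t)-\varphi(-x,t),&x>0.\end{cases} \tag{4}$$

By Mehler's formula, $e^{-i\theta h_D}\psi_0=\psi_0\operatorname{erf}\big(|x|e^{-i(\pi/4+\theta/2)}/\sqrt{2\sin\theta}\big)$. With $P=\int_{-\infty}^x|\varphi|^2dy$ and $J=\int_{-\infty}^x\psi_0\varphi\,dy$, the potential is

$$V(x,t)=V_0-\partial_x^2\ln\left[Q\,(1+P)+|J|^2\right]. \tag{5}$$

Throughout, $C$ and $c$ denote positive absolute constants whose values may change from line to line. We prove two statements.

**(A)** *The potential (5) is real and infinitely differentiable in $(x,t)$. It equals $V_A$ for $t\le0$ and $V_0$ for $t\ge2\pi$, and*

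$$|V-V_0|\le C\beta^2(1+|x|/\beta)^{14}. \tag{6}$$

*Every square integrable initial state has a unique norm-conserving evolution in this potential. Between $t=0$ and $t=2\pi$ this evolution takes $\chi_n$ exactly to $\psi_{n+1}$, for every $n\ge0$.*

**(B)** *There is an absolute constant $C_0$ with the following property. Change $V$ outside $|x|\le C_0\beta$ in any way that gives a unitary evolution, for example by cutting the pulse off. Then the Slater determinant of $\chi_0,\dots,\chi_{N-1}$ evolves into that of $\psi_1,\dots,\psi_N$, with an error in norm of at most $C\,2^{N/2}e^{-\beta^2/12}$.*

Thus $\beta^2=5N+12\ln(C/\epsilon)$ gives a many-body error of at most $\epsilon$. At fixed $\epsilon$ the truncated pulse has width $O(\sqrt N)$ and height $O(N)$, and its duration is independent of $N$.

To see the mechanism, replace $\varphi$ in (5) by $\alpha\psi_0$ with constant $\alpha>0$. The bracket becomes $Q+\alpha^2(1-Q)$, which gives the static isospectral family [9]. For small $\alpha$ its ground state sits in a narrow well far to the right. As $\alpha$ grows to 1, the well moves to the center and merges with the trap, and all level spacings remain equal to one. An empty level is thus inserted beneath the Fermi sea. Making $\alpha$ time dependent would cause transitions, because $\alpha(t)\psi_0$ does not solve the Schrödinger equation. The seed (4) also passes from 0 to $\psi_0$, but it is an exact solution.

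We verify this first on $x<0$. The spectrum of $h_D$ consists of odd integers, so $e^{-i\pi h_D}=-1$. The second term in the first line of (4) is therefore

$$\eta(t)=-\int_0^\infty\dot g(t-\theta)\,e^{-i\theta h_D}\psi_0\,d\theta .$$

Integration by parts gives $h_D\eta=i(\dot\eta+\dot g\psi_0)$. Hence $\eta$ is a smooth function of time with values in the domain of $h_D$, and $i\dot\varphi=h\varphi$ with $\varphi(0,t)=g(t)\psi_0(0)$. The equation makes $\varphi$ smooth up to $x=0$. From the explicit profile,

$$0\le\dot g\le C\beta,\qquad \int|\ddot g|\,dt\le C\beta,\qquad |\ddot g|\le C\beta^2.$$

Thus $\|\eta\|\le g$ and $\|h_D\eta\|\le C\beta$. Sobolev's inequality then yields

$$\|\varphi\|_{L^2(x<0)}\le2g(t),\qquad |\varphi|^2\le C\beta,\quad|\varphi_x|^2\le C\beta^3\quad(x\le0), \tag{7}$$

and both $\varphi$ and $\varphi_x$ vanish as $x\to-\infty$.

For $x>0$ we must control the series (3). Its coefficients obey the recursion obtained from $iE_t=-\frac12E_{xx}+xE_x$, which is the Schrödinger equation for $\psi_0E$. For $0<t<2\pi$, $t\ne\pi$, introduce

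$$z=e^{-2it},\qquad d=|\sin t|=\tfrac12|1-z|,\qquad v(\zeta)=i\,\frac{1+\zeta}{1-\zeta},\qquad S(\zeta)=Q(\beta v(\zeta)).$$

Then $v(z)=\cot t$ and $i\partial_t=2z\partial_z$. Consequently $E=F/2$ for $t<\pi$ and $E=(1+F)/2$ for $t>\pi$, where

$$F=\sum_{k\ge0}\frac{(-4zx^2)^k}{(2k)!}\,S^{(k)}(z). \tag{8}$$

Let $t_*$ be the one of $0,\pi,2\pi$ nearest to $t$, so that $g(t_*)$ is $0$, $\frac12$ or $1$. On the circle $|\zeta-z|=d/4$ we have $|v-\cot t|\le1/(7d)$. For $d\le\frac12$ this gives $\operatorname{Re}v^2\ge1/(2d^2)$, while for $d>\frac12$ the function $v$ is bounded.

Now $|Q(y)|\le|e^{-y^2}|$ for $\operatorname{Re}y\ge0$, and $Q(-y)=1-Q(y)$. On the circle, $S$ therefore differs from the relevant limit, 0 or 1, by at most $\exp[C\beta^2-\beta^2/(2d^2)]$. By Cauchy's inequalities and $k!/(2k)!\le1/k!$, summing (8) multiplies this bound by at most $e^{16|x|^2/d}$. We obtain, for all complex $x$,

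$$|E(x,t)-g(t_*)|\le\exp\Big(C\beta^2+\frac{C|x|^4}{\beta^2}-\frac{\beta^2}{4d^2}\Big). \tag{9}$$

Time derivatives obey bounds of the same kind, with extra powers of $1/d$. So $E$ is smooth everywhere, including at $t=t_*$.

Since $V_0$ and $E$ are even, the second line of (4) solves the Schrödinger equation. It has the same value and slope at $x=0$ as the first line, and the equation then matches all higher derivatives. Hence $\varphi$ is a smooth solution on the whole line. By inspection, $\varphi=0$ for $t\le0$ and $\varphi=\psi_0$ for $t\ge2\pi$. Conservation of norm does not forbid this, because $\varphi$ is an auxiliary function that may grow as $x\to+\infty$.

We next recall the binary Darboux transformation [11]. Let $f$ and $u$ be annihilated by $L=i\partial_t+\frac12\partial_x^2-W$, with $W$ real. Then $(f^*u)_t=j(f,u)_x$, where $j(f,u)=\frac i2(f^*u_x-f_x^*u)$. Take $\nu=\pm1$ and functions $D>0$ and $I$ with

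$$D_x=\nu|f|^2,\quad D_t=\nu j(f,f),\qquad I_x=f^*u,\quad I_t=j(f,u).$$

Put $\tilde L=L+(\ln D)_{xx}$. Differentiation gives $\tilde L(f/D)=0$. Since $iI_t+\frac12I_{xx}=f_x^*u$, it also gives $\tilde L(fI/D)=\nu(\ln D)_{xx}u$. Therefore

$$\tilde u=u-\nu fI/D\quad\text{is a solution for the potential}\quad W-(\ln D)_{xx}. \tag{10}$$

Any two transformed solutions satisfy

$$\tilde u_1^*\tilde u_2=u_1^*u_2-\nu\,(I_1^*I_2/D)_x. \tag{11}$$

We apply this twice, always integrating $I$ from $-\infty$, where the fluxes $j$ vanish. The first time we take $f=\psi_0$, $\nu=-1$ and $D=Q$. This turns $V_0$ into $V_A$. Because $\int_{-\infty}^x\psi_0\psi_{n+1}dy=-\psi_0\psi_n/\sqrt{2n+2}$, it turns $\psi_{n+1}$ into $\chi_n$.

The $\chi_n$ are orthonormal by (11). They are also complete. Indeed $\chi_n\propto(x-r-\partial_x)\psi_n$, so a function orthogonal to all of them is annihilated by $x-r+\partial_x$. It is then a multiple of $\psi_0/Q$, which is not square integrable.

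The same transformation turns the seed into

$$\xi=\varphi+\frac{\psi_0J}{Q},\qquad\text{with}\qquad \sigma\equiv1+\int_{-\infty}^x|\xi|^2dy=1+P+\frac{|J|^2}{Q}. \tag{12}$$

The second time we take $f=\xi$, $\nu=1$ and $D=\sigma$. The new potential $V_A-(\ln\sigma)_{xx}$ is exactly (5), and it has the solutions

$$\Psi_n=e^{-i(n+1)t}\Big(\chi_n-\frac{\xi I_n}{\sigma}\Big),\qquad I_n=\int_{-\infty}^x\xi^*\chi_n\,dy. \tag{13}$$

All of these functions are smooth, since $\sigma\ge1$. For $t\le0$ we have $\xi=0$, so $V=V_A$ and $\Psi_n(0)=\chi_n$. For $t\ge2\pi$ we have

$$\xi=\frac{\psi_0}{Q},\qquad\sigma=\frac1Q,\qquad I_n=\frac1Q\int_{-\infty}^x\psi_0\psi_{n+1}\,dy.$$

Hence $V=V_0$ and $\Psi_n(2\pi)=\psi_{n+1}$.

This algebra alone does not prove (A), because the seed itself shows that solutions are not unique without a condition at infinity. We must show that the $\Psi_n$ stay localized, uniformly in time. The key fact is that $J$ tends to a nonzero limit as $x\to+\infty$, which forces $\sigma$ to grow like $1/Q$.

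To find this limit, let

$$M(y)=\sum_{k\ge0}\frac{4^kk!}{(2k)!}\,y^k=1+2y\int_0^1e^{y(1-\theta^2)}d\theta.$$

Insert Cauchy's formula for $S^{(k)}$ into (8) and change the integration variable to $w=z/(z-\zeta)$. The only singular point of $S$, namely $\zeta=1$, moves to $w_1=\frac12+\frac i2\cot t$. The contour becomes a large circle, which we shrink onto $w=0$ and $w=w_1$:

$$F=Q(-i\beta)+\frac1{2\pi i}\oint_{|w-w_1|=1/4}S(z-z/w)\,M(x^2w)\,\frac{dw}{w}. \tag{14}$$

On this contour $\frac14\le\operatorname{Re}w\le\frac34$, and $v=\cot t+i/[2d^2(w-w_1)]$ has modulus at most $3/d^2$. For real $x$ it follows that

$$\psi_0^2\,|E|\le\exp\big(C\beta^2/d^4-x^2/5\big). \tag{15}$$

Moreover $\int\psi_0^2M(x^2w)\,dx=1/(1-w)$. This holds term by term for $|w|<1$, and by continuation for $\operatorname{Re}w<1$. So $\int\psi_0^2F\,dx$ is the sum of the residues of $S/[w(1-w)]$ at $0$ and $w_1$. That sum is minus the residue at $w=1$, and equals $S(0)=Q(i\beta)$. The error function of an imaginary argument is imaginary, so $\operatorname{Re}Q(i\beta)=\frac12$. Thus

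$$\operatorname{Re}\int\psi_0^2E\,dx\ge\tfrac14\qquad(0<t<2\pi). \tag{16}$$

This controls $J$, because (4) and (7) give

$$\Big|J(x)-\int_{-x}^x\psi_0^2E\,dy\Big|\le2\sqrt{Q(x)}\qquad(x>0). \tag{17}$$

We now show that for every $X=\mu\beta$ with $\mu\ge1$ there is a radius $R$, independent of time, such that

$$\sigma(X,t)-1\le e^{-X^2}\sigma(R,t),\qquad X\le R\le C\beta\mu^8. \tag{18}$$

Since $|J|^2\le P$, the bounds (7) and (9) give $\sigma(X)-1\le\exp(C\beta^2\mu^4)$. When $t_*=0$ there is an additional factor $e^{-\beta^2/(2d^2)}$. Put

$$Y=C_1\beta\mu^2,\qquad d_0=\frac1{C_2\mu^4},\qquad R=\frac{C_3\beta}{d_0^2},$$

and choose $C_1$, $C_2$, $C_3$ sufficiently large, in that order. We take $C_1$ so large that $e^{Y^2}/64\ge\exp(C\beta^2\mu^4+X^2)$ and $2\sqrt{Q(Y)}\le\frac1{16}$. There are three cases.

1. If $d\le d_0$ and $t_*=0$, the additional factor makes $\sigma(X)-1\le e^{-X^2}$. Then (18) follows from $\sigma\ge1$.
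2. If $d\le d_0$ and $t_*\ne0$, then (9) puts $E$ within $\frac1{16}$ of $g(t_*)\ge\frac12$ on $|x|\le Y$. By (17), $|J(Y)|\ge\frac18$.
3. If $d>d_0$, then by (15) the region $|x|>R$ contributes at most $\frac1{16}$ to the integral in (16). By (17), $|J(R)|\ge\frac18$.

In the last two cases $\sigma(R)\ge e^{Y^2}/64$. This is because $\sigma$ increases with $x$, $\sigma\ge|J|^2/Q$, and $Q(x)\le e^{-x^2}$ for $x>0$. This proves (18).

We also need pointwise bounds on the seed relative to its accumulated norm. With $\kappa=\beta(1+|x|/\beta)^7$, we claim that

$$|\varphi|^2\le C\kappa\,(1+P),\qquad|\varphi_x|^2\le C\kappa^3(1+P). \tag{19}$$

By (4) and (7), it suffices to bound $\Phi=2\psi_0E$ in the same way for $x>0$. If $d\le c(1+x/\beta)^{-2}$, then (9) on the unit disc about $x$ shows that $\Phi$ and $\Phi_x$ are bounded.

For larger $d$ we use an ordinary differential equation in $x$. From $S'\propto v'e^{-\beta^2v^2}$ one finds

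$$\partial_\zeta\Big\{(1-\zeta)^3S''-\big[4\beta^2(1+\zeta)+2(1-\zeta)^2\big]S'\Big\}=0.$$

The operator here is a sum of terms $(\zeta-z)^l\partial_\zeta^k$ with $l\le k$ and $1\le k\le3$. The factor $\beta^2$ occurs only for $k\le2$. Under the map $S\mapsto F$ in (8), $\partial_\zeta$ becomes $-\partial_x^2/(4z)$ and $(\zeta-z)\partial_\zeta$ becomes $\frac12x\partial_x$.

Hence $F$ satisfies a linear equation of order six in $x$. So does $E$, since constants are solutions. The leading coefficient is independent of $x$ and has modulus $d^3/8$. The coefficient of $\partial_x^m$ is at most $C(\beta+|x|)^{6-m}$ in modulus. Passing from $E$ to $\Phi$ replaces $\partial_x$ by $\partial_x+x$, which preserves these properties. For $d>c(1+x/\beta)^{-2}$ we therefore have, on $[0,x]$,

$$\Phi^{(6)}=\sum_{m=0}^5q_m\Phi^{(m)},\qquad|q_m|\le(C\kappa)^{6-m}. \tag{20}$$

Measure length in units of $1/(C\kappa)$, and let $\Lambda=\max_{m\le5}|\Phi^{(m)}(x)|$ in these units. On $[x-\ell,x]$ with $\ell\le1$, the fifth degree Taylor polynomial has root mean square at least $c\Lambda\ell^5$. By (20) and Gronwall's inequality, the remainder is at most $C\Lambda\ell^6$. We fix a small $\ell$ and restore the units. For $x\ge c/\kappa$ this gives

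$$|\Phi^{(m)}(x)|^2\le C\kappa^{2m+1}\int_0^x|\Phi|^2dy\le C\kappa^{2m+1}P(x).$$

For $x<c/\kappa$ we integrate (20) from the origin instead. There $|\Phi^{(m)}|\le C\beta^m$ for $m\le5$, by (3) and the bounds on $\dot g$ and $\ddot g$. This yields $|\Phi|\le C$ and $|\Phi_x|\le C\kappa$, and completes the proof of (19).

Now $r\le C\kappa$ and $\xi_x=\varphi_x+r\varphi+(r-x)\psi_0J/Q$. So (12) and (19) give

$$|\xi|^2\le C\kappa\sigma,\qquad|\xi_x|^2\le C\kappa^3\sigma. \tag{21}$$

The bound (6) follows, because $V-V_A=|\xi|^4/\sigma^2-2\operatorname{Re}(\xi^*\xi_x)/\sigma$.

We can now localize the solutions. Mehler's formula gives $\sum_n3^{-n}\psi_n^2\le e^{-x^2/2}$, and hence $|\chi_n|+|\chi_n'|\le C2^ne^{-x^2/5}$. For $x\ge R$, split the integral $I_n$ at $X$ and use Schwarz's inequality with (18):

$$\frac{|I_n|}{\sqrt\sigma}\le e^{-X^2/2}+\|\chi_n\|_{L^2(|y|>X)}\le C2^ne^{-X^2/5}. \tag{22}$$

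For $x\le-R$ the same bound follows from Schwarz's inequality alone. Since $X$ can be taken arbitrarily large, the boundary terms in (11) vanish. The $\Psi_n$ are therefore orthonormal at every time.

By (11), the norm of $\Psi_n$ in the region $|x|>R$ also obeys the last bound in (22). Equations (13), (21) and (22) give in addition

$$|\Psi_n|+|\partial_x\Psi_n|\le C2^ne^{-X^2/6}\qquad(R\le|x|\le R+1), \tag{23}$$

because $\kappa$ is bounded there by a power of $X$.

Let $u$ be any solution of unit norm for a real potential that agrees with $V$ on $|x|\le R+1$. Let $\Theta$ be a smooth cutoff that equals 1 for $|x|\le R$ and vanishes for $|x|\ge R+1$. The Schrödinger equation gives

$$\Big|\frac d{dt}\langle\Theta\Psi_n,u\rangle\Big|\le\big\|\Theta'\partial_x\Psi_n+\tfrac12\Theta''\Psi_n\big\|.$$

Using (23) and the bound on the tails, we obtain

$$\big|\langle\Psi_n(t),u(t)\rangle-\langle\chi_n,u(0)\rangle\big|\le C2^ne^{-X^2/6}\qquad(0\le t\le2\pi). \tag{24}$$

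For the potential $V$ itself we may let $X\to\infty$, so all these overlaps are conserved. The $\chi_n$ are complete, so the overlaps exhaust the norm of $u$. Hence

$$u(t)=\sum_n\langle\chi_n,u(0)\rangle\,\Psi_n(t).$$

Conversely, this series is a norm-conserving solution for any initial state. This proves (A).

For (B) we take $\mu=1$, so that $X=\beta$ and $R+1\le C_0\beta$. If $u(0)=\chi_n$, then (24) gives $\|u(2\pi)-\psi_{n+1}\|\le C2^{n/2}e^{-\beta^2/12}$. The distance between two Slater determinants is at most the sum of the distances between their orbitals. Summing over $n<N$ proves (B).

The exact evolution conserves probability but is not unitary, since no initial state ends in $\psi_0$. The missing state is the solution $\xi/\sigma$. Its weight to the left of $x$ is $1-1/\sigma(x,t)$, so it has unit norm for $t>0$ and recedes to $+\infty$ as $t\to0$. It is orthogonal to every $\Psi_n$, and it equals $\psi_0$ at $t=2\pi$. A bounded addition to the trap always generates a unitary evolution. Some unboundedness, such as that allowed by (6), is therefore necessary for an exact shift of the whole ladder.

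The duration can be shortened by the standard scaling transformation [15]. Let $\dot\theta=b^{-2}$. Then $b^{-1/2}e^{i\dot bx^2/(2b)}\Psi_n(x/b,\theta)$ solves the Schrödinger equation with the potential $b^{-2}V(x/b,\theta)-\ddot bx^2/(2b)$. We may choose any smooth $b(t)>0$ that equals 1 near both ends and has $\int b^{-2}dt=2\pi$. The exact shift is then completed in any prescribed time, at the price of a strong modulation of the trap.

So far the gas has been prepared in $V_A$. If it is prepared in the bare trap, as in [1], we first raise the step along $H(\lambda)=h+\lambda r'$, $0\le\lambda\le1$. All gaps along this path have a common positive lower bound. The eigenvalues $\varepsilon_n(\lambda)$ are simple and continuous, so only large $n$ needs an argument.

Since $0<r'<2$, we have $n\le\varepsilon_n\le n+2$. An interval of length 7 thus contains at most 10 eigenvalues. Suppose that $\varepsilon_{n+1}-\varepsilon_n<\frac12$ for arbitrarily large $n$ and some $\lambda$, with eigenfunctions $u_n$ and $u_{n+1}$. Consider the twelve vectors $n^{-k/2}(a^\dagger)^ku_m$, where $m=n,n+1$, $0\le k\le5$, and $a^\dagger$ is the oscillator raising operator.

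All derivatives of $r'$ are bounded, $[H,a^\dagger]=a^\dagger+\lambda r''/\sqrt2$, and $aa^\dagger=H+1-\lambda r'$. As $n\to\infty$, the twelve vectors therefore become orthonormal approximate eigenvectors with energies $\varepsilon_m+k$. This places 12 eigenvalues in an interval of length 7, a contradiction.

We can now use the adiabatic theorem [16]. Take a smooth ramp of duration $t_r$ whose derivatives all vanish at both ends. The theorem bounds the probability of leaving an isolated level by $C_kt_r^{-k}$ for every $k$. The constant depends only on $k$, the gap and the norms of the derivatives of $H$ along the ramp. Since the pulse adds no error, the probability $p_n$ of the complete transfer $\psi_n\to\psi_{n+1}$ satisfies

$$\sup_{n\ge0}\,(1-p_n)\le C_k\,t_r^{-k}\qquad\text{for every }k. \tag{25}$$

Finally, consider a three-dimensional gas at finite temperature, with a static transverse confinement and with (5) acting along $x$. The motion separates, and the transverse quantum numbers are conserved. Let $N_n$ be the mean number of atoms in the axial level $n$. These numbers are the same in $V_A$ as in the harmonic trap. By (A), the final axial density is

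$$\varrho(x)=\frac1N\sum_{n\ge0}N_n\,\psi_{n+1}^2(x). \tag{26}$$

This is the profile with a central dip that was obtained in [1] by assuming perfect transfer. Here it holds exactly, including the contribution of the whole thermal tail.

In summary, one explicit pulse creates the collective excitation of an ideal Fermi gas with probability one, in one trap period, for every particle number and temperature. The price is a programmable potential profile in place of a single Gaussian beam. We have not optimized the constants, which may be large, and we have not analyzed noise or finite interactions.

The result also covers impenetrable bosons in one dimension. Their wave function in any time-dependent trap is the fermionic one multiplied by a fixed sign function [17]. Statements (A) and (B) therefore hold for the Tonks–Girardeau gas as well.

**References**

[1] B. Damski, K. Sacha and J. Zakrzewski, arXiv:cond-mat/0111236.

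[2] Z. P. Karkuszewski, K. Sacha and J. Zakrzewski, Phys. Rev. A **63**, 061601(R) (2001).

[3] M. A. Simón, M. Palmero, S. Martínez-Garaot and J. G. Muga, arXiv:2001.08948; D. J. Bosworth, M. Pyzh and P. Schmelcher, arXiv:2306.09238.

[4] A. Duca, R. Joly and D. Turaev, arXiv:1912.07425.

[5] M. Morancey and V. Nersesyan, J. Math. Pures Appl. **103**, 228 (2015).

[6] S. Martínez-Garaot, M. Palmero, J. G. Muga and D. Guéry-Odelin, arXiv:1609.01887.

[7] T. Huang, L. Du and L. Guo, arXiv:2601.08782.

[8] D. K. L. Oi, V. Potoček and J. Jeffers, Phys. Rev. Lett. **110**, 210504 (2013); V. Potoček *et al.*, arXiv:1506.00675.

[9] P. B. Abraham and H. E. Moses, Phys. Rev. A **22**, 1333 (1980); B. Mielnik, J. Math. Phys. **25**, 3387 (1984).

[10] B. N. Zakhariev and V. M. Chabanov, Inverse Problems **13**, R47 (1997).

[11] V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, Berlin, 1991).

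[12] V. G. Bagrov and B. F. Samsonov, Phys. Lett. A **210**, 60 (1996); B. F. Samsonov, M. L. Glasser and L. M. Nieto, arXiv:quant-ph/0304144; K. Zelaya and O. Rosas-Ortiz, arXiv:1706.04697.

[13] M. Okuyama and K. Takahashi, arXiv:1603.01053.

[14] A. Tychonoff, Mat. Sb. **42**, 199 (1935); P. Martin, L. Rosier and P. Rouchon, arXiv:1705.01052.

[15] S. Deffner, C. Jarzynski and A. del Campo, arXiv:1401.1184.

[16] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); S. Jansen, M.-B. Ruskai and R. Seiler, J. Math. Phys. **48**, 102111 (2007).

[17] M. D. Girardeau and E. M. Wright, Phys. Rev. Lett. **84**, 5691 (2000).
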